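\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\rT}{\mathrm T}
\newcommand{\bT}{\mathbf T}
\newcommand{\bC}{\mathbf C}
\newcommand{\bh}{\mathbf h}
\newcommand{\bw}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\cd}{\stackrel{\mathrm d}{\longrightarrow}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Necessary and sufficient conditions\\ for the convergence of discrete snakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
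\maketitle

\begin{abstract}
We determine exactly when the head of a discrete snake on a size-conditioned critical Bienaym\'e tree has a uniform scaling limit. The displacements of siblings may depend on one another and on their number in any way. For offspring distributions of finite variance, convergence to the Brownian snake at scale $n^{1/4}$ holds if and only if the displacements are globally centered, have finite global variance, and satisfy an $o(y^{-4})$ tail bound. This removes the third moment assumption of Addario-Berry, Donderwinkel, Goldschmidt and Mitchell, and answers their question of whether it is needed. More generally, for any offspring distribution attracted to a stable law of index $\alpha\in(1,2]$, we classify all non-zero uniform limits under all normalisations. We also treat displacement laws that vary with $n$, for which a double logarithm appears and cannot be improved, and we remove the third moment from the limit theorems for hairy snakes.
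\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mu=(\mu_k)_{k\ge0}$ be an offspring distribution with mean $1$ and $\mu_1<1$, whose support has greatest common divisor $1$. Let $\rT_n$ be a Bienaym\'e tree with this offspring distribution, conditioned on having $n$ vertices. For each $k\ge1$ let $\nu_k$ be a probability measure on $\R^k$, and write $\nu=(\nu_k)_{k\ge1}$. Given the tree, each vertex $v$ with $k\ge 1$ children receives an independent vector $Y^{(v)}$ with law $\nu_k$. The root is placed at $0$, and if $v$ has location $\ell(v)$ then its $j$-th child has location $\ell(v)+Y^{(v)}_j$. We write $\bT_n$ for the resulting branching random walk.

List the vertices in depth-first order as $v_0,\dots,v_{n-1}$, and put $v_n=v_0$. Let $H_n(i)=|v_i|$ be the height of $v_i$, and let $R_n(i)=\ell(v_i)$. Define $\widetilde H_n(i)$ and $\widetilde R_n(i)$ for $0\le i\le 2n$ in the same way from the contour exploration, which waits at the root for its last two steps. All four functions are interpolated linearly. The pairs $(H_n,R_n)$ and $(\widetilde H_n,\widetilde R_n)$ are the two usual encodings of the \emph{head of the discrete snake}. Their continuum analogue is the head $(\mathbf e,\mathbf r)$ of the Brownian snake. Here $\mathbf e$ is a normalised Brownian excursion and, given $\mathbf e$, the process $\mathbf r$ is centered Gaussian with $\operatorname{cov}(\mathbf r_t,\mathbf r_{t'})=\min_{[t,t']}\mathbf e$ for $t\le t'$.

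Our conditions involve $\nu$ through only two real random variables. Let $\xi$ have law $\mu$ and, given $\xi$, let $Y_\xi=(Y_{\xi,1},\dots,Y_{\xi,\xi})$ have law $\nu_\xi$. The first variable is the largest displacement in a family,
\[
M=\max_{1\le j\le\xi}|Y_{\xi,j}|\qquad(M=0\text{ if }\xi=0).
\]
The second is the displacement $\bar Y$ of a uniform child in a size-biased family. Jointly with the size $\bar\xi$ and the largest displacement $\bar M$ of that family, it is defined by
\begin{equation}\label{eq:bar}
\E f(\bar\xi,\bar Y,\bar M)=\E\sum_{j=1}^{\xi}f(\xi,Y_{\xi,j},M)\qquad(f\ge0).
\end{equation}
The snake is \emph{globally centered} if $\E\bar Y=0$, and its \emph{global variance} is $\E\bar Y^2$.

Addario-Berry, Donderwinkel, Goldschmidt and Mitchell \cite[Theorem 1.1]{ADGM} proved uniform convergence to the Brownian snake for globally centered snakes of finite global variance, assuming that $\P\{M>y\}=o(y^{-4})$ and $\E\xi^3<\infty$. They showed that the tail condition is necessary, and left open whether the third moment is. We show that it is not, and we obtain a criterion for convergence that makes no prior assumption on $\nu$.

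\subsection{Main results}

\begin{thm}\label{thm:main}
Suppose that $\mu$ has variance $\sigma^2\in(0,\infty)$. Let $\nu$ be arbitrary and let $\beta\in[0,\infty)$. Then
\[
\left(\frac{H_n(nt)}{\sqrt n},\frac{R_n(nt)}{n^{1/4}},\frac{\widetilde H_n(2nt)}{\sqrt n},\frac{\widetilde R_n(2nt)}{n^{1/4}}\right)_{0\le t\le1}\cd
\left(\frac2\sigma\mathbf e,\ \beta\sqrt{\frac2\sigma}\,\mathbf r,\ \frac2\sigma\mathbf e,\ \beta\sqrt{\frac2\sigma}\,\mathbf r\right)
\]
in $\bC([0,1],\R^4)$ with the uniform topology if and only if
\[
\E\bar Y=0,\qquad \E\bar Y^2=\beta^2,\qquad\text{and}\qquad \P\{M>y\}=o(y^{-4})\ \text{ as }y\to\infty.
\]
\end{thm}

A result of the same kind holds without a second moment. From now on we assume only that $\mu$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Equivalently,
\[
\psi(u)=\E(1-u)^\xi-1+u
\]
is regularly varying at $0$ with index $\alpha$. For large $n$, define $b_n$ and $h_n$ by
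\[
n\psi(1/b_n)=1,\qquad h_n=n/b_n.
\]
These sequences are regularly varying with indices $1/\alpha$ and $1-1/\alpha$. By Duquesne's theorem \cite{Duq}, $H_n(n\cdot)/h_n$ converges to the normalised excursion $\bh$ of the $\alpha$-stable height process. Given $\bh$, let $\bw$ be the continuous centered Gaussian process with $\operatorname{cov}(\bw_t,\bw_{t'})=\min_{[t,t']}\bh$; see \cite{DLG}. When $\sigma^2<\infty$ we have $h_n\sim\sqrt{2n}/\sigma$, and $(\bh,\bw)$ has the law of $(\sqrt2\,\mathbf e,2^{1/4}\mathbf r)$.

For a sequence $(a_n)$ of positive numbers, and for $m\in\R$ and $s\ge0$, put
\[
Z_n=\left(\frac{H_n(n\cdot)}{h_n},\frac{R_n(n\cdot)}{a_n}\right),\qquad
\widetilde Z_n=\left(\frac{\widetilde H_n(2n\cdot)}{h_n},\frac{\widetilde R_n(2n\cdot)}{a_n}\right),\qquad
Z^{m,s}=(\bh,\,m\bh+s\bw).
\]
These are random elements of $\bC([0,1],\R^2)$, which always carries the uniform topology. Let $(S_k)_{k\ge0}$ be a random walk started at $0$ whose steps are distributed as $\bar Y$. Consider the following conditions.
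\begin{itemize}
\item[\textbf{[B1]}] $S_{\fl{h_n}}/a_n$ converges in distribution to the normal law $N(m,s^2)$, where $s=0$ is allowed.
\item[\textbf{[B2]}] $n\P\{M>xa_n\}\to0$ for every $x>0$.
\end{itemize}

\begin{thm}\label{thm:class}
Let $\nu$ and $(a_n)$ be arbitrary. The following are equivalent.
\begin{enumerate}
\item[(i)] $\widetilde Z_n$ converges in distribution, and the second coordinate of its limit is not almost surely the zero function.
\item[(ii)] Condition {\rm[B1]} holds for some $(m,s)\ne(0,0)$, and {\rm[B2]} holds.
\end{enumerate}
In this case exactly one of $m$ and $s$ is non-zero, and $(Z_n,\widetilde Z_n)\cd(Z^{m,s},Z^{m,s})$.
\end{thm}

So a non-zero limit is a multiple of either the head of the Brownian snake on the stable tree or the height process. The first case requires $\bar Y$ to be centered and attracted to the normal law, but allows infinite variance. As an example, suppose that $\P\{\xi>y\}\sim cy^{-\alpha}$ with $\alpha<2$, that $\E\bar Y=0$ and that $0<\E\bar Y^2<\infty$. Then convergence with $a_n=\sqrt{h_n}$ holds precisely when $\P\{M>y\}=o(y^{-2\alpha/(\alpha-1)})$. The contour encoding matters in (i): when $\alpha<2$, the depth-first encoding can have other continuous limits, such as the label processes of \cite{LGM}.

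\subsection{The role of the tail condition}

We deduce the two theorems above from a result in which $\nu$ may vary with $n$. It uses a stronger form of the tail condition.
\begin{itemize}
\item[\textbf{[B3]}] $\displaystyle\int_0^1\log\log\big(e+n\P\{M>xa_n\}\big)\,dx\to0$.
\end{itemize}
By monotonicity of the integrand, [B3] implies [B2].

\begin{thm}\label{thm:array}
Let $\nu=\nu^n$ depend on $n$.
\begin{enumerate}
\item[(a)] If {\rm[B1]} and {\rm[B3]} hold, then $(Z_n,\widetilde Z_n)\cd(Z^{m,s},Z^{m,s})$.
\item[(b)] If $\widetilde Z_n$ converges in distribution, then {\rm[B2]} holds, {\rm[B1]} holds for some $(m,s)$, and the limit is $Z^{m,s}$.
\end{enumerate}
\end{thm}

For fixed $\nu$ and regularly varying $a_n$ of positive index, [B2] and [B3] are equivalent (Lemma~\ref{lem:rv}). For varying $\nu$ they are not, and we do not have an exact criterion. However, [B1] and [B2] alone do not suffice, and the double logarithm is of the right order.

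\begin{prop}\label{prop:example}
Let $a_n=1$, and let all displacements be independent, equal to $1/\log\log n$ with probability $1/h_n$ and to $0$ otherwise. Then {\rm[B1]} holds with $m=s=0$, {\rm[B2]} holds, and
\[
\int_0^1\phi\big(n\P\{M>x\}\big)\,dx\to0
\]
for every increasing $\phi$ with $\phi(0)=0$ and $\phi(t)=o(\log\log t)$ as $t\to\infty$. Nevertheless $\P\{\|R_n\|_\infty\ge1/3\}\to1$.
\end{prop}

When [B2] fails, large displacements appear in the limit as vertical hairs. Let $M^+=0\vee\max_jY_{\xi,j}$ and $M^-=0\vee\max_j(-Y_{\xi,j})$.
\begin{itemize}
\item[\textbf{[B4]}] There is a measure $\pi$ on $\R_+^2\setminus\{0\}$, finite outside each neighbourhood of $0$, such that $n\E f(M^+/a_n,M^-/a_n)\to\int f\,d\pi$ for every bounded continuous $f$ vanishing near $0$.
\end{itemize}
For $f\in\bC([0,1],\R)$ and a set $\Xi$ of points $(t,x,y)\in[0,1]\times\R_+^2$, let $\Gr(f,\Xi)$ consist of the graph of $f$ and the segments $\{t\}\times[f(t)-y,f(t)+x]$, $(t,x,y)\in\Xi$.

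\begin{thm}\label{thm:hairy}
Let $\nu$ be fixed and let $(a_n)$ be regularly varying with positive index. Assume {\rm[B1]}, possibly with $m=s=0$, and {\rm[B4]}. If $\alpha<2$, assume also that $h_n\P\{\bar M>xa_n\}\to0$ for every $x>0$. Let $\Xi$ be a Poisson process with intensity $dt\otimes\pi$ on $[0,1]\times(\R_+^2\setminus\{0\})$, independent of $(\bh,\bw)$. Then
\[
\left(\frac{H_n(n\cdot)}{h_n},\ \Gr\Big(\frac{R_n(n\cdot)}{a_n},\emptyset\Big)\right)\cd\big(\bh,\ \Gr(m\bh+s\bw,\Xi)\big),
\]
for the uniform topology in the first coordinate and the Hausdorff topology in the second.
\end{thm}

Taking $\sigma^2<\infty$, $\E\bar Y=0$, $\E\bar Y^2<\infty$ and $a_n=n^{1/(4-\eta)}$ with $\eta\in[0,2)$ gives Theorems 1.4 and 1.5 of \cite{ADGM} without their assumption $\E\xi^3<\infty$.

\subsection{Related work}

For i.i.d.\ displacements, Janson and Marckert \cite{JM} found the condition $o(y^{-4})$ and introduced the hairy limit, assuming an exponential moment for $\mu$. Marzouk \cite{Mar} extended their results to stable domains of attraction, and also considered non-centered steps. Global centering was introduced by Marckert \cite{Marckert}, for bounded $\mu$ and displacements with a moment of order greater than $4$. The closest predecessor of the present paper is \cite{ADGM}. Besides the results already described, it proves convergence of random finite-dimensional distributions when $\sigma^2<\infty$, under global centering and finite global variance alone.

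Two more recent papers are relevant. Leh\'ericy \cite{Leh} found the tail of the maximum of the unconditioned branching random walk under the conditions of Theorem~\ref{thm:main}, with a one-sided tail bound. In \cite[Section 2.6]{Leh} he conjectures that his assumptions suffice for convergence to the Brownian snake, and announces work in this direction. Theorem~\ref{thm:main} proves such a convergence under the two-sided bound, which is necessary. Duquesne and Rebei \cite{DR} prove a snake limit theorem for varying offspring distributions and general L\'evy trees, allowing dependence between siblings. Their trees are more general than ours. On the other hand, each of their displacements must be centered given the tree, and in the stable case their theorem reaches the optimal moment assumptions only up to a logarithmic factor.

\subsection{An application}

Let $W_n(i)=\sum_{j<i}(c(v_j)-1)$ be the \L ukasiewicz path of $\rT_n$, where $c(v)$ is the number of children of $v$. The next corollary measures its distance from the height process when $\mu$ has a heavy tail. The range $p>3$ is covered by \cite{ADGM}, and the range $p\le3$ is new.

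\begin{cor}
Suppose that $\P\{\xi>y\}\sim cy^{-p}$ with $c>0$ and $2<p<4$. Then for $y>0$,
\[
\P\Big\{\max_{0\le i<n}\big|\sigma H_n(i)-2\sigma^{-1}W_n(i)\big|\le yn^{1/p}\Big\}\to\exp\big(-c\,(2/(\sigma y))^{p}\big).
\]
\end{cor}

\begin{proof}
By \cite[Lemma 2.1]{ADGM}, the difference is $R_n(i)$ for the displacements $Y_{k,j}=\sigma-2(k-j)/\sigma$. Here $\E\bar Y=0$, and $\E|\bar Y|^r<\infty$ for $r<p-1$. Choose $r$ with $p/2<r<\min(2,p-1)$. The Marcinkiewicz--Zygmund law gives $S_k=o(k^{1/r})$ almost surely, so [B1] holds for $a_n=n^{1/p}$ with $m=s=0$. Also $M^+\le\sigma$ and $n\P\{M^->ya_n\}\to c(2/(\sigma y))^p$. Now apply Theorem~\ref{thm:hairy}.
\end{proof}

\subsection{Overview of the proofs}

As in \cite{Aldous,ADGM}, we identify the limit from its values at uniform random times. The conditioning on size affects the lineages of the sampled vertices only through the sum of their degrees. This is a sum of non-negative terms, and is therefore asymptotically independent of the Gaussian sums of displacements (Section~\ref{sec:fdd}).

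For tightness we remove the conditioning altogether (Section~\ref{sec:tight}). In the unconditioned tree, the displacements along a lineage are governed exactly by the walk $S$, so global centering can be used without an error term. This replaces the step in \cite{ADGM} that compares the root degree with $\bar\xi$ in total variation. We then chain over dyadic pieces of lineages (Section~\ref{sec:osc}). Separating large from small displacements goes back to \cite{JM} and is central in \cite{ADGM}; here the threshold depends on the length of the piece. The large displacements are controlled by a recursion that contracts doubly exponentially, which is the source of [B3]. A similar mechanism underlies Bramson's $\log\log n$ asymptotics for minimal displacements \cite{Bra}.

Section~\ref{sec:nec} proves necessity and deduces Theorems~\ref{thm:main} and~\ref{thm:class}. Section~\ref{sec:hairy} treats the hairs, using the pruning idea of \cite[Section 7]{ADGM}. The appendix states the classical results (S1)--(S6) that we use, and proves Proposition~\ref{prop:example}.

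\subsection{Notation}

We write $u\preceq v$ if $u$ is an ancestor of $v$ or equal to it, and $u\prec v$ if in addition $u\ne v$. Two vertices are \emph{related} if one is an ancestor of the other. The last common ancestor of $u$ and $v$ is $u\wedge v$, the height of a tree $T$ is $\hgt(T)$, and $M_v=\|Y^{(v)}\|_\infty$, with $M_v=0$ for a leaf. A \emph{lineage} is a path from a vertex to one of its descendants.

Unless stated otherwise, $\nu$ may depend on $n$, and \emph{we divide all displacements by $a_n$, so that $a_n=1$}. We take $n$ large throughout, and every statement remains valid along subsequences. The constants $C$ do not depend on $n$ and may change from line to line.

\section{Branching random walks and their words}\label{sec:words}

\subsection{The unconditioned tree}

Let $\bT$ be the unconditioned branching random walk, let $\rT$ be its tree, and let $\bT^{(v)}$ be the part of $\bT$ rooted at $v$. Iterating \eqref{eq:bar} gives the many-to-one formula: for $F,G\ge0$ and $k\ge 0$,
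\begin{equation}\label{eq:m21}
\E\sum_{v\in\rT:\,|v|=k}F(\Delta_1(v),\dots,\Delta_k(v))\,G(\bT^{(v)})=\E F(\bar Y_1,\dots,\bar Y_k)\ \E G(\bT).
\end{equation}
Here $\Delta_i(v)$ is the $i$-th displacement on the lineage from the root to $v$, and the $\bar Y_i$ are independent copies of $\bar Y$.

\begin{lem}\label{lem:spine}
Let $A_n=(\bar\xi-1)/b_n$.
\begin{enumerate}
\item[(a)] $h_n\E[1\wedge A_n]=O(1)$.
\item[(b)] Under {\rm[B2]}, $h_n\P\{\bar M>x\}\to0$ for every $x>0$. If $\alpha=2$, the same conclusion holds whenever $n\P\{M>x\}$ is bounded for every $x>0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\E[1-(1-u)^{\bar\xi-1}]=\psi'(u)$, and $\psi'(u)\sim\alpha\psi(u)/u$ as $u\downarrow0$ by the monotone density theorem. Hence $h_n\E[1-e^{-\lambda A_n}]\to\alpha\lambda^{\alpha-1}$ for $\lambda>0$. Taking $\lambda=1$ proves (a). Taking $\lambda=1/K$ gives $\limsup_n h_n\P\{A_n>K\}\le CK^{1-\alpha}$. If $\alpha=2$, then $h_n\E(1-e^{-A_n})^2\to2\cdot2-4=0$, so $h_n\P\{A_n>K\}\to0$ for every $K>0$. Finally, by \eqref{eq:bar},
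\[
h_n\P\{\bar M>x\}\le(Kn+h_n)\P\{M>x\}+h_n\P\{A_n>K\}.
\]
Let $n\to\infty$, and then let $K\to\infty$ in the first case of (b) and $K\to0$ in the second.
\end{proof}

\subsection{Removing the conditioning}

The \emph{letter} of a vertex $v$ is $(c(v),Y^{(v)})$. The \emph{word} of a branching random walk lists its letters in depth-first order, and a \emph{factor} of a word is a block of consecutive letters. Let $\zeta_1,\zeta_2,\dots$ be independent copies of $(\xi,Y_\xi)$, with first coordinates $\xi_1,\xi_2,\dots$, and put $X_k=\sum_{i\le k}(\xi_i-1)$. The infinite word $\zeta_1\zeta_2\cdots$ is the concatenation of the words of independent copies of $\bT$, the $j$-th of which ends when $X$ first hits $-j$.

By the cycle lemma (S3), the word of $\bT_n$ can be realised as a cyclic shift of the \emph{bridge}, that is, of $\zeta_1\cdots\zeta_n$ conditioned on $X_n=-1$. Any $l<n$ cyclically consecutive letters of the bridge have density
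\begin{equation}\label{eq:density}
\frac{\P\{X_{n-l}=-1-z\}}{\P\{X_n=-1\}}\qquad\text{on the event }\{X_l=z\}
\end{equation}
with respect to the law of $\zeta_1\cdots\zeta_l$. By the local limit theorem (S2), this density is bounded when $l\le\lceil7n/8\rceil$. For $l=\fl{n/2}$ and fixed $K$, it is also bounded away from $0$ on $|z|\le Kb_n$.

\begin{lem}\label{lem:transfer}
There is $C$ such that, for every measurable set $\mathcal A$ of words of length at most $3n/4$,
\[
\P\{\text{the word of $\bT_n$ has a factor in }\mathcal A\}\le C\,\P\{\zeta_1\cdots\zeta_n\text{ has a factor in }\mathcal A\}.
\]
\end{lem}

\begin{proof}
Consider the cyclic intervals of length $\lceil7n/8\rceil$ that start at multiples of $\fl{n/8}$. There are boundedly many, and every cyclic interval of length at most $3n/4$ lies in one of them. Apply \eqref{eq:density} to each.
\end{proof}

\begin{lem}\label{lem:max}
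We have $\max_{v\in\rT_n}M_v\to0$ in probability if and only if {\rm[B2]} holds.
\end{lem}

\begin{proof}
Lemma~\ref{lem:transfer} gives $\P\{\max_vM_v>x\}\le Cn\P\{M>x\}$. For the converse we argue as in \cite[Proposition 1.2]{ADGM}. Suppose that $n\P\{M>x\}$ is bounded away from $0$ along a subsequence, and let $l=\fl{n/2}$. For large $K$, with probability bounded away from $0$, one of $\zeta_1,\dots,\zeta_l$ contains a displacement of modulus greater than $x$ and $|X_l|\le Kb_n$. By the lower bound on \eqref{eq:density}, the same is true for the bridge.
\end{proof}

\begin{lem}\label{lem:contour}
If $(\widetilde Z_n)$ is tight, then $\|Z_n-\widetilde Z_n\|_\infty\to0$ in probability.
\end{lem}

\begin{proof}
The contour exploration is at $v_i$ at time $2i-H_n(i)$, and $\|H_n\|_\infty/n\to0$ in probability by (S5).
\end{proof}

\section{Random finite-dimensional distributions}\label{sec:fdd}

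\begin{prop}\label{prop:fdd}
Assume {\rm[B1]} and {\rm[B2]}. Let $U_1<\dots<U_k$ be the order statistics of $k$ independent uniform points of $[0,1]$, independent of everything else. Then
\[
\big(Z_n(\fl{nU_j}/n)\big)_{j\le k}\cd\big(Z^{m,s}(U_j)\big)_{j\le k}.
\]
\end{prop}

We first record the asymptotic independence on which the proof rests. Put $\kappa(\theta)=\ii m\theta-s^2\theta^2/2$.

\begin{lem}\label{lem:indep}
Under {\rm[B1]}, for $\lambda\ge0$ and $\theta\in\R$,
\[
\E\big[e^{-\lambda A_n}e^{\ii\theta\bar Y}\big]=\E\big[e^{-\lambda A_n}\big]\,e^{\kappa(\theta)/h_n}+o(1/h_n).
\]
\end{lem}

\begin{proof}
The left side equals
\[
\E e^{-\lambda A_n}+\big(\E e^{\ii\theta\bar Y}-1\big)+\E\big[(1-e^{-\lambda A_n})(1-e^{\ii\theta\bar Y})\big].
\]
The first term is $1-O(1/h_n)$ by Lemma~\ref{lem:spine}(a), and the second is $\kappa(\theta)/h_n+o(1/h_n)$ by (S6). For every $\eps>0$, the third has modulus at most $\eps|\theta|\,\E[1-e^{-\lambda A_n}]+2\P\{|\bar Y|>\eps\}$. It is therefore $o(1/h_n)$, by Lemma~\ref{lem:spine}(a) and (S6).
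\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fdd}]
Let $V_j=v_{\fl{nU_j}}$ and $G_n=(|V_i\wedge V_j|/h_n)_{i,j\le k}$. By (S5), $G_n$ converges in distribution to the matrix with entries $\min_{[U_i,U_j]}\bh$, $i\le j$. Fix $\theta_1,\dots,\theta_k\in\R$ and set
\[
\Gamma(G)=\exp\Big(\ii m\sum_j\theta_jG_{jj}-\frac{s^2}2\sum_{i,j}\theta_i\theta_jG_{ij}\Big).
\]
It is enough to show that, for bounded continuous $\Phi$,
\begin{equation}\label{eq:fddgoal}
\E\Big[\Phi(G_n)\big(e^{\ii\sum_j\theta_j\ell(V_j)}-\Gamma(G_n)\big)\Big]\to0.
\end{equation}

\emph{Skeletons.} Since $\hgt(\rT_n)/n\to0$ in probability, we may restrict to the event that the $V_j$ are distinct and pairwise unrelated. Consider the ordered tree spanned by the root and the $V_j$. Call one of its internal vertices \emph{plain} if it has one child in this tree, and a \emph{fork} if it has at least two. We use the letter $x$ for plain vertices and $y$ for forks, and write $d_x,d_y$ for their numbers of children in $\rT_n$. The \emph{skeleton} $\mathrm s$ records the spanned tree and, for each fork $y$, the number $d_y$ and the positions of its $c_y$ spanned children among all its children. The skeleton determines $G_n$, which we write as $G(\mathrm s)$, and the number $N$ of internal vertices of the spanned tree. Deleting these $N$ vertices from $\rT_n$ leaves a forest with
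\[
F=1+\sum_y(d_y-1)+\sum_x(d_x-1)
\]
trees, including those rooted at the $V_j$.

By (S5), $N/h_n$ is tight. So is $F/b_n$. Indeed, $\sum_{u\prec v}(c(u)-1)$ is the value at $v$ of the \L ukasiewicz path of $\rT_n$ plus that of its mirror image, and the mirror image has the same law as $\rT_n$.

For plain $x$, let $\Delta_x$ be the displacement of its spanned child, and let $\theta_x=\sum_{j:\,x\prec V_j}\theta_j$. There are fewer than $k$ forks. By Lemma~\ref{lem:max}, we may therefore replace $\sum_j\theta_j\ell(V_j)$ by $\sum_x\theta_x\Delta_x$ in \eqref{eq:fddgoal}. We may also replace $\Gamma(G_n)$ by $\Gamma_{\mathrm s}=\prod_xe^{\kappa(\theta_x)/h_n}$, at a cost of $O(1/h_n)$. By tightness, it now suffices to prove that
\[
I_n=\E\Big[\Phi(G_n)\one_{\{N\le Kh_n\}}\,\chi(F/b_n)\big(e^{\ii\sum_x\theta_x\Delta_x}-\Gamma_{\mathrm s}\big)\Big]\to0
\]
for every $K$ and every continuous $\chi:\R_+\to[0,1]$ supported in $[0,K]$.

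\emph{Summing over skeletons.} Fix $\mathrm s$. Summing over the degree of a plain vertex and the position of its spanned child produces the law \eqref{eq:bar}. So let $(\bar\xi_x,\bar Y_x)$ be independent copies of $(\bar\xi,\bar Y)$, and define $\bar F$ like $F$, with $\bar\xi_x$ in place of $d_x$. Let $P_N(f)$ be the probability that $f$ independent copies of $\rT$ have $n-N$ vertices in total. Then
\[
I_n=\frac{k!}{n^k\P\{|\rT|=n\}}\sum_{\mathrm s}\Phi(G(\mathrm s))\prod_y\mu_{d_y}\ \E\Big[\chi(\bar F/b_n)P_N(\bar F)\big(e^{\ii\sum_x\theta_x\bar Y_x}-\Gamma_{\mathrm s}\big)\Big],
\]
where the sum is over skeletons with $N\le Kh_n$ and $d_y\le Kb_n$ for all $y$.

We claim that the last expectation is $o(1/n)$, uniformly in $\mathrm s$. By (S2) and (S3), uniformly in $f$ and in $N\le Kh_n$,
\[
n\,\chi(f/b_n)P_N(f)=\varphi(f/b_n)+o(1),\qquad\text{where }\varphi(z)=\chi(z)\,z\,g(-z).
\]
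The $\theta_x$ take finitely many values, and there are at most $Kh_n$ plain vertices. Multiplying the estimates of Lemma~\ref{lem:indep}, whose main terms have modulus at most $1$, gives
\[
\E\Big[e^{-\lambda\bar F/b_n}\big(e^{\ii\sum_x\theta_x\bar Y_x}-\Gamma_{\mathrm s}\big)\Big]=o(1)
\]
uniformly in $\mathrm s$, for each $\lambda\ge0$. By the Stone--Weierstrass theorem, $\varphi$ is a uniform limit on $\R_+$ of linear combinations of the functions $e^{-\lambda z}$. The claim follows.

It remains to bound the total weight. Once plain vertices are ignored, the spanned tree has finitely many possible shapes. Fix a shape with $r$ forks, so that $\sum_y(c_y-1)=k-1$. There are $O(h_n^{r+k})$ ways to insert the plain vertices. By Lemma~\ref{lem:spine}(a), a fork with $c\ge2$ spanned children contributes
\[
\sum_{d\le Kb_n}\binom dc\mu_d\le(Kb_n)^{c-2}\,\E[\bar\xi-1;\,\bar\xi\le Kb_n]=O(b_n^{c-1}/h_n).
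\]
Hence $\sum_{\mathrm s}\prod_y\mu_{d_y}=O(h_n^kb_n^{k-1})=O(n^k/b_n)$. Since $\P\{|\rT|=n\}\sim g(0)/(nb_n)$, we conclude that $I_n\to0$.
\end{proof}

The limits in Proposition~\ref{prop:fdd} characterise the law of a random continuous function $f$. Indeed, the piecewise linear function taking the values $f(U_1),\dots,f(U_k)$ at equally spaced times converges uniformly to $f$ as $k\to\infty$.

\section{Tightness}\label{sec:tight}

For a branching random walk $\mathbf t$ and $d\ge0$, let
\[
\omega(\mathbf t,d)=\max\{|\ell(u)-\ell(v)|:\ u\preceq v,\ |v|-|u|\le d\}.
\]

\begin{prop}\label{prop:tight}
Under {\rm[B1]} and {\rm[B3]}, for every $\eps>0$,
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\P\{\omega(\bT_n,\delta h_n)>\eps\}=0.
\]
\end{prop}

We deduce this from the following bound for the unconditioned tree, which is proved in Section~\ref{sec:osc}.

\begin{prop}\label{prop:osc}
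Under {\rm[B1]} and {\rm[B3]}, for every $\eps>0$,
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\,b_n\,\P\{\omega(\bT,\delta h_n)>\eps\}=0.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:tight} assuming Proposition~\ref{prop:osc}]
Call $(u,v)$ a \emph{bad pair} if $u\prec v$, $|v|-|u|\le\delta h_n$ and $|\ell(u)-\ell(v)|>\eps$. That $(u,v)$ is a bad pair can be read from the factor that starts at $u$ and ends just before $v$. If $\zeta_1\cdots\zeta_n$ has a factor of this kind, then one of the first $1-\min_{i\le n}X_i$ copies of $\bT$ in the infinite word contains a bad pair. By Lemma~\ref{lem:transfer}, the probability that $\bT_n$ has a bad pair $(u,v_i)$ with $i\le3n/4$ is thus at most
\[
C\,\P\Big\{1-\min_{i\le n}X_i>Kb_n\Big\}+CKb_n\,\P\{\omega(\bT,\delta h_n)>\eps\}.
\]
By (S2) and Proposition~\ref{prop:osc}, this vanishes as $n\to\infty$, then $\delta\to0$, then $K\to\infty$.

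The mirror image of $\bT_n$ is a branching random walk of the same type, with each displacement vector reversed. The laws of $M$ and $\bar Y$ are unchanged, so the same bound applies to it. The depth-first indices of $v$ in the tree and in its mirror image sum to at most $n+|v|$. With probability tending to $1$ we have $\hgt(\rT_n)\le n/2$, and then every vertex has index at most $3n/4$ in one of the two orders.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:array}(a)]
The vertices visited by the contour exploration at integer times $i\le j$ have their last common ancestor at height $\min_{[i,j]}\widetilde H_n$. Therefore
\[
|\widetilde R_n(i)-\widetilde R_n(j)|\le2\,\omega\Big(\bT_n,\ \max_{[i,j]}\widetilde H_n-\min_{[i,j]}\widetilde H_n\Big).
\]
By (S5) and Proposition~\ref{prop:tight}, $(\widetilde Z_n)$ is tight. By Lemma~\ref{lem:contour}, $Z_n$ and $\widetilde Z_n$ have the same subsequential limits, jointly. Proposition~\ref{prop:fdd} identifies each limit as $Z^{m,s}$.
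\end{proof}

\section{Oscillation along lineages: proof of Proposition~\ref{prop:osc}}\label{sec:osc}

Assume [B1] and [B3], and write $h=h_n$, $b=b_n$ and $L_n(x)=\log\log(e+n\P\{M>x\})$. By (S6) there is a constant $A\ge1$ such that
\begin{equation}\label{eq:A}
h\,\E[\bar Y^2\wedge1]\le A,\qquad h\,\big|\E[\bar Y;|\bar Y|\le1]\big|\le A.
\end{equation}
Fix $K\ge1$. Constants written $C_K$ may depend on $K$.

\subsection{Small displacements}

For $j\ge0$ let $\rho_j=2^j/h$. A \emph{$j$-block} is a lineage of $2^j$ edges in $\rT$, ending at a vertex $v$ such that $|v|$ is a multiple of $2^j$ and the subtree rooted at $v$ has height at least $2^j-1$. The \emph{truncated sum} of a $j$-block is the sum of those of its displacements that have modulus at most $\rho_j^{1/4}$. The block is \emph{bad} if its truncated sum has modulus greater than $\rho_j^{1/8}$.

\begin{lem}\label{lem:blocks}
For $\delta\in(0,1]$,
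\[
b\,\P\{\hgt(\rT)\le Kh,\text{ and there is a bad $j$-block for some $j$ with }\rho_j\le\delta\}\le C_K\delta.
\]
\end{lem}

\begin{proof}
Fix $j$ with $\rho=\rho_j\le1$. Let $t=\rho^{1/4}$ and $Y'=\bar Y\one_{\{|\bar Y|\le t\}}$. By \eqref{eq:A},
\[
h|\E Y'|\le A+h\,\E[|\bar Y|;\,t<|\bar Y|\le1]\le2A/t,\qquad h\,\E (Y')^2\le A.
\]
As $e^z\le1+z+z^2$ for $|z|\le1$, we get $\E e^{\pm Y'/t}\le1+3A/(ht^2)$. The sum $S'$ of $2^j=\rho h$ independent copies of $Y'$ thus satisfies $\E e^{\pm S'/t}\le\exp(3A\rho^{1/2})\le e^{3A}$. Hence
\[
\P\{|S'|>\rho^{1/8}\}\le2e^{3A}\exp(-\rho^{-1/8}).
\]
There are at most $K/\rho$ possible heights for the end of a $j$-block. By (S4), $b\,\P\{\hgt(\rT)\ge2^j-1\}\le C\rho^{-D}$ for a constant $D$. By \eqref{eq:m21}, $b$ times the expected number of bad $j$-blocks ending at height at most $Kh$ is at most
\[
CK\rho^{-1-D}\exp(-\rho^{-1/8})\le C_K\rho.
\]
Now sum over the $j$ with $\rho_j\le\delta$.
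\end{proof}

\subsection{Large displacements}

For $x\in(0,1]$, call an edge \emph{$x$-large} if its displacement has modulus greater than $x$. Let $p=\P\{|\bar Y|>x\}$, so that $hp\le A/x^2$ by \eqref{eq:A}. Let $Q_j=Q_j(x)$ be the probability that some lineage of $\bT$ contains at least $j$ edges that are $x$-large. Fix $\gamma\in(1,\alpha)$ and $c\in(0,1]$ as in (S1).

\begin{lem}\label{lem:recursion}
We have
\begin{equation}\label{eq:rec}
\psi(Q_1)\le\P\{M>x\},\qquad\psi(Q_{j+1})\le p\,Q_j\quad(j\ge1).
\end{equation}
There is a constant $C_0$, not depending on $n$ or $x$, such that $b\,Q_j\le C_0\,x^{-2/(\gamma-1)}$ for all $j\ge C_0(1+L_n(x))$.
\end{lem}

\begin{proof}
If each subtree of the root has some property independently with probability $Q$, then at least one of them has it with probability $1-\E(1-Q)^\xi=Q-\psi(Q)$. A lineage with $j+1$ large edges either lies in a subtree of the root, or consists of a large edge at the root followed by a lineage with $j$ large edges. The expected number of large edges at the root is $p$. So $Q_{j+1}\le Q_{j+1}-\psi(Q_{j+1})+pQ_j$. In the same way $Q_1\le Q_1-\psi(Q_1)+\P\{M>x\}$. This proves \eqref{eq:rec}.

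Put $z_j=bQ_j$ and $z_*=(A/(cx^2))^{1/(\gamma-1)}\ge1$. If $z_{j+1}\ge1$, then (S1) and \eqref{eq:rec} give
\[
c\,z_{j+1}^\gamma\le n\psi(Q_{j+1})\le hp\,z_j\le c\,z_*^{\gamma-1}z_j.
\]
In all cases, therefore, $\log^+(z_{j+1}/z_*)\le\gamma^{-1}\log^+(z_j/z_*)$. Similarly,
\[
\log^+(z_1/z_*)\le\log^+\big(n\P\{M>x\}/c\big)\le Ce^{L_n(x)}.
\]
Hence $z_j\le ez_*$ as soon as $\gamma^{j-1}\ge Ce^{L_n(x)}$.
\end{proof}

The bound on $bQ_j$ is polynomial in $1/x$, however large $n\P\{M>x\}$ may be. On a short lineage, a bounded number of further large edges is enough to overcome this polynomial.

\begin{lem}\label{lem:crowded}
There is a constant $C_1$, not depending on $n$, $x$ or $K$, with the following property. Let $\mathcal E(x)$ be the event that some lineage of at most $64hx^4$ edges contains at least $C_1(1+L_n(x))$ edges that are $x$-large. Then for $x\in(0,1]$,
\[
b\,\P\{\hgt(\rT)\le Kh,\ \mathcal E(x)\}\le C_K\,x.
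\]
\end{lem}

\begin{proof}
Let $j=\lceil C_0(1+L_n(x))\rceil$, and fix an integer $r$ with $2r-4-2/(\gamma-1)\ge1$. Take $C_1=C_0+r+1$. On $\mathcal E(x)$, some lineage of at most $64hx^4$ edges has at least $r+j$ large edges. There are at most $Kh(64hx^4)^{r-1}$ choices for the heights of the first $r$ of them. The subtree rooted at the end of the $r$-th contains a lineage with $j$ large edges. By \eqref{eq:m21} and Lemma~\ref{lem:recursion}, the quantity to be bounded is at most
\[
Kh(64hx^4)^{r-1}p^r\,bQ_j\le KAx^{-2}(64Ax^2)^{r-1}\,C_0x^{-2/(\gamma-1)}\le C_Kx.\qedhere
\]
\end{proof}

\subsection{Chaining}

\begin{proof}[Proof of Proposition~\ref{prop:osc}]
Let $\delta\in(0,1]$ and let $\eta=2^{-i_0}$ with $i_0\ge0$. Let $\mathcal G$ be the event on which all of the following hold:
\begin{itemize}
\item $\hgt(\rT)\le Kh$;
\item there is no bad $j$-block with $\rho_j\le\delta$;
\item there is no $\eta$-large edge;
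\item none of the events $\mathcal E(2^{-i})$, $i>i_0$, occurs.
\end{itemize}
By \eqref{eq:rec} and [B2], $n\psi(Q_1(\eta))\to0$, so $bQ_1(\eta)\to0$ by (S1). With Lemmas~\ref{lem:blocks} and~\ref{lem:crowded}, this gives
\begin{equation}\label{eq:good}
\limsup_{n\to\infty}b\,\P\{\mathcal G^c\}\le\limsup_{n\to\infty}b\,\P\{\hgt(\rT)>Kh\}+C_K(\delta+\eta).
\end{equation}

Work on $\mathcal G$, and let $u\prec v$ with $|v|-|u|\le\delta h$. Index each edge of the lineage from $u$ to $v$ by the height of its endpoint further from the root. The indices form the integer interval $I_0=(|u|,|v|]$. Call a dyadic interval $(a-2^j,a]$, where $2^j$ divides $a$, \emph{admissible} if it lies in $I_0$ and $a\le|v|-2^j+1$. Every singleton in $I_0$ is admissible, so the maximal admissible intervals partition $I_0$. An admissible interval of length $2^j$ corresponds to a $j$-block, and $\rho_j\le\delta$.

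Suppose that $(a-2^j,a]$ is maximal. The dyadic interval of length $2^{j+1}$ containing it is not admissible, which forces
\[
|u|+2^j\le a<|u|+2\cdot2^j\qquad\text{or}\qquad|v|+1-3\cdot2^j<a\le|v|+1-2^j.
\]
So the partition has at most three $j$-blocks for each $j$, and each of them lies among the first $4\cdot2^j$ or the last $4\cdot2^j$ edges of the lineage. In particular, the truncated sums of all the blocks add up to at most $3\sum_{j:\rho_j\le\delta}\rho_j^{1/8}\le C\delta^{1/8}$ in modulus.

Now consider an edge that belongs to a $j$-block of the partition but is omitted from its truncated sum. Its displacement has modulus in $(x,2x]$ for some $x=2^{-i}$ with $i>i_0$. Then $\rho_j^{1/4}<2x$, that is, $2^j<16hx^4$. So the edge lies among the first or the last $64hx^4$ edges of the lineage. As $\mathcal E(x)$ fails, there are at most $2C_1(1+L_n(x))$ such edges for each $x$. Since $L_n$ is non-increasing, on $\mathcal G$ we obtain
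\[
\omega(\bT,\delta h)\le C\delta^{1/8}+4C_1\sum_{i>i_0}2^{-i}\big(1+L_n(2^{-i})\big)\le C\delta^{1/8}+4C_1\eta+8C_1\int_0^1L_n(x)\,dx.
\]
By [B3], this is less than $\eps$ when $\delta$ and $\eta$ are small and $n$ is large. In \eqref{eq:good}, let $\delta\to0$, then $\eta\to0$, then $K\to\infty$, using (S4) for the last step.
\end{proof}

\section{Necessity, and the proofs of Theorems~\ref{thm:main} and~\ref{thm:class}}\label{sec:nec}

\begin{proof}[Proof of Theorem~\ref{thm:array}(b)]
Every displacement is an increment of $\widetilde R_n$ over a unit time interval. Tightness of $\widetilde Z_n$ therefore gives $\max_vM_v\to0$ in probability, and [B2] follows from Lemma~\ref{lem:max}. By Lemma~\ref{lem:spine}(b), $h_n\P\{|\bar Y|>x\}\to0$ for all $x>0$. By Lemma~\ref{lem:contour}, $Z_n$ has the same limit as $\widetilde Z_n$. Set
\[
m_n=h_n\E[\bar Y;|\bar Y|\le1],\qquad s_n=\big(h_n\E[\bar Y^2;|\bar Y|\le1]\big)^{1/2},\qquad c_n=|m_n|+s_n.
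\]

Suppose that $c_n\to\infty$ along a subsequence. Pass to a further subsequence on which $(m_n,s_n)/c_n\to(m,s)$, so that $|m|+s=1$. After division by $c_n$, the displacements satisfy [B2]. They also satisfy [B1] with parameters $(m,s)$, by (S6): moving the truncation from $1$ to $c_n$ costs at most $h_n\P\{|\bar Y|>1\}\to0$. Proposition~\ref{prop:fdd} with $k=1$ shows that $R_n(\fl{nU_1})/c_n$ has a non-zero limit in distribution. This contradicts the tightness of $\|R_n\|_\infty$.

So $(m_n,s_n)$ is bounded. If it tends to $(m,s)$ along a subsequence, then [B1] holds there by (S6), and the limit of $Z_n$ is $Z^{m,s}$ by Proposition~\ref{prop:fdd}. Given $\bh$, the second coordinate of $Z^{m,s}(t)$ has law $N(m\bh_t,s^2\bh_t)$, so the law of $Z^{m,s}$ determines $(m,s)$. Hence $(m_n,s_n)$ converges, and [B1] holds along the whole sequence.
\end{proof}

In the rest of this section $\nu$ is fixed, and we no longer divide by $a_n$.

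\begin{lem}\label{lem:rv}
Suppose that $(a_n)$ is regularly varying with positive index and that $n\P\{M>a_n\}$ is bounded. Then there is $C$ such that $n\P\{M>xa_n\}\le Cx^{-C}$ for all $n$ and all $x\in(0,1]$. In particular, {\rm[B2]} implies {\rm[B3]}.
\end{lem}

\begin{proof}
Choose $n_0\ge D\ge2$ such that $a_{\fl{n/D}}\le a_n/2$ for $n\ge n_0$. Let $\Lambda_i=\sup_nn\P\{M>2^{-i}a_n\}$. Comparing $n$ with $\fl{n/D}$ gives $\Lambda_{i+1}\le\max(n_0,2D\Lambda_i)$, and $\Lambda_0<\infty$. This proves the bound. The last assertion follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Theorem~\ref{thm:array}(b) shows that (i) implies (ii). Assume (ii). Fix $\lambda>0$ with $\lambda\ne1$, and put $n'=\fl{\lambda n}$ and $t=\lambda^{1-1/\alpha}$. Then $h_{n'}/h_n\to t$, so by (S6),
\[
S_{\fl{h_{n'}}}/a_n\cd N(tm,ts^2),\qquad\text{while}\qquad S_{\fl{h_{n'}}}/a_{n'}\cd N(m,s^2).
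\]
As $(m,s)\ne(0,0)$, every limit point $\theta$ of $a_{n'}/a_n$ is finite and satisfies $\theta m=tm$ and $\theta^2s^2=ts^2$. Since $t\ne1$, exactly one of $m$ and $s$ is non-zero, and $a_{n'}/a_n$ tends to $t$ or to $\sqrt t$ accordingly. Thus $(a_n)$ is regularly varying with positive index. Lemma~\ref{lem:rv} gives [B3], and Theorem~\ref{thm:array}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a_n=n^{1/4}$, $m=0$ and $s^2=\sqrt2\beta^2/\sigma$. As $h_n\sim\sqrt{2n}/\sigma$, the convergence in the theorem says that $(Z_n,\widetilde Z_n)\cd(Z^{0,s},Z^{0,s})$. By Theorem~\ref{thm:array} and Lemma~\ref{lem:rv}, this is equivalent to [B1] and [B2]. Here [B2] is equivalent to $\P\{M>y\}=o(y^{-4})$. If $\E\bar Y=0$ and $\E\bar Y^2=\beta^2$, then [B1] is the central limit theorem. Conversely, by (S6), [B1] implies that $\E[\bar Y^2;|\bar Y|\le a_n]\to\beta^2$ and $\E[\bar Y;|\bar Y|\le a_n]\to0$.
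\end{proof}

\section{Hairy limits}\label{sec:hairy}

We now prove Theorem~\ref{thm:hairy}, and we again divide the displacements by $a_n$. Under the hypotheses of the theorem, Lemmas~\ref{lem:rv} and~\ref{lem:spine}(b) give
\begin{equation}\label{eq:hairyhyp}
n\P\{M>x\}\le Cx^{-C},\qquad h_n\P\{\bar M>x\}\to0\qquad(0<x\le1).
\end{equation}
Below, $M_\varnothing$ is the largest displacement at the root of $\bT$.

\begin{lem}\label{lem:isolated}
There is a sequence $\eps_n\to0$ such that
\[
h_n\P\{\bar M>\eps_n\}\to0,\qquad n\P\{M_\varnothing>\eps_n,\ |\rT|>\eps_nn\}\to0,
\]
and such that the following holds with probability tending to $1$. Calling $v\in\rT_n$ \emph{big} if $M_v>\eps_n$, no two big vertices are related, and the subtree rooted at each big vertex has at most $\eps_nn$ vertices.
\end{lem}

\begin{proof}
By a diagonal argument, it suffices to prove these statements with a fixed $\eps\in(0,1/2)$ in place of $\eps_n$. Put $\bar p=\P\{\bar M>\eps\}=\E[\xi;M>\eps]$, which is $o(1/h_n)$. By (S3) and Karamata's theorem, $\E[|\rT|\wedge n]=O(h_n)$. Markov's inequality and a decomposition at the root give
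\[
n\P\{M_\varnothing>\eps,\ |\rT|>\eps n\}\le\eps^{-1}\big(\P\{M>\eps\}+\bar p\,\E[|\rT|\wedge n]\big)\to0.
\]
The inequalities \eqref{eq:rec} need no hypothesis on $\nu$. With \eqref{eq:hairyhyp} and (S1), they show that $b_nQ_1(\eps)=O(1)$. Hence
\[
n\P\{M_\varnothing>\eps,\text{ and }M_v>\eps\text{ for some other }v\in\rT\}\le n\bar p\,Q_1(\eps)=O(h_n\bar p)\to0.
\]
A big vertex with a subtree of more than $\eps n$ vertices is detected by a factor of length $\fl{\eps n}$. If there is no such vertex, then two related big vertices are also detected by a factor of length at most $\eps n$. Apply Lemma~\ref{lem:transfer}, with a union bound over the $n$ starting points of the factor.
\end{proof}

Let $\check Z_n=(H_n(n\cdot)/h_n,\check R_n)$ be the version of $Z_n$ obtained by setting $Y^{(v)}$ to zero at every big vertex. Since $h_n\P\{\bar M>\eps_n\}\to0$, the modified displacements still satisfy [B1]. They satisfy [B3], because their tail function is bounded as in \eqref{eq:hairyhyp} and vanishes for $x\ge\eps_n$. So Theorem~\ref{thm:array}(a) gives $\check Z_n\cd Z:=Z^{m,s}$. With the same scaling of heights and displacements and the same threshold $\eps_n$, this also holds for trees of any size $n'\sim n$, when time is rescaled by $n'$.

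Let $\Xi_n$ be the point process with an atom at $(i/n,M^+_{v_i},M^-_{v_i})$ for each big vertex $v_i$, where $M_v^\pm$ are defined from $Y^{(v)}$ as $M^\pm$ are from $Y_\xi$. We give point measures the topology generated by integrals of bounded continuous functions that vanish when $x\vee y$ is small.

\begin{prop}\label{prop:poisson}
We have $(\check Z_n,\Xi_n)\cd(Z,\Xi)$, where $Z$ and $\Xi$ are independent.
\end{prop}

\begin{proof}
Let $\Phi$ be a bounded Lipschitz function on $\bC([0,1],\R^2)$. Let $f:[0,1]\times\R_+^2\to[0,1]$ be Lipschitz, with $f(t,x,y)=0$ when $x\vee y\le\eps$. Write $f(v_i)=f(i/n,M^+_{v_i},M^-_{v_i})$. Let $B$ be the number of $v\in\rT_n$ with $M_v>\eps$. Using the bridge and (S2), for $n\ge2j$ we have
\begin{equation}\label{eq:factorial}
\E\big[B(B-1)\cdots(B-j+1)\big]\le\big(n\P\{M>\eps\}\big)^j\,\frac{\sup_z\P\{X_{n-j}=z\}}{\P\{X_n=-1\}}\le C^{j+1}.
\end{equation}
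We claim that, for each $j\ge1$,
\begin{equation}\label{eq:moments}
\E\Big[\Phi(\check Z_n)\sum_{u_1,\dots,u_j\text{ distinct}}\ \prod_{l=1}^jf(u_l)\Big]\to\E\Phi(Z)\,\Big(\int f\,dt\,d\pi\Big)^j.
\end{equation}
Given this, the Bonferroni inequalities and \eqref{eq:factorial} yield
\[
\E\Big[\Phi(\check Z_n)\prod_v(1-f(v))\Big]\to\E\Phi(Z)\,\exp\Big(-\int f\,dt\,d\pi\Big),
\]
which is the required convergence of Laplace functionals.

By \eqref{eq:factorial}, the sums in \eqref{eq:moments} are uniformly integrable. By Lemma~\ref{lem:isolated}, we may therefore keep only the tuples of unrelated vertices whose subtrees $\mathbf t^1,\dots,\mathbf t^j$ have at most $\eps_nn$ vertices each. For such a tuple, replace these subtrees by leaves. This gives a branching random walk $\mathbf t'$ with $n'=n-\sum_l(|\mathbf t^l|-1)$ vertices, in which the $u_l$ are leaves with indices $i_1,\dots,i_j$. The operation deletes at most $j\eps_nn$ terms from the depth-first list. Since $(\check Z_n)$ is tight, we may replace $\check Z_n$ by the corresponding process $\check Z(\mathbf t')$, and the index of $u_l$ by $i_l$, at a total cost of $o(1)$.

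The pruning is a bijection. The weight of the original object under the law of $\bT$ is $\mu_0^{-j}$ times the product of the weights of $\mathbf t',\mathbf t^1,\dots,\mathbf t^j$. So, up to $o(1)$, the left side of \eqref{eq:moments} equals
\[
\int\frac{\P\{|\rT|=n'\}}{\mu_0^j\,\P\{|\rT|=n\}}\ \E\Big[\Phi(\check Z(\bT_{n'}))\sum_{i_1,\dots,i_j}\prod_{l=1}^jf(i_l/n,x_l,y_l)\Big]\ \prod_{l=1}^j\one_{\{|\mathbf t^l|\le\eps_nn\}}\P\{\bT\in d\mathbf t^l\}.
\]
Here $(x_l,y_l)$ is the value of $(M^+,M^-)$ at the root of $\mathbf t^l$, and the sum is over distinct indices of leaves of $\bT_{n'}$.

The ratio $\P\{|\rT|=n'\}/\P\{|\rT|=n\}$ tends to $1$ uniformly, by (S3). By Hoeffding's inequality and (S2), with probability tending to $1$ the number of leaves in every cyclic interval of the bridge is within $n^{2/3}$ of $\mu_0$ times its length. Hence, uniformly in $\mathbf t^1,\dots,\mathbf t^j$, the inner expectation is
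\[
(\mu_0n)^j\Big(\E\Phi(Z)\prod_{l=1}^j\int_0^1f(t,x_l,y_l)\,dt+o(1)\Big).
\]
It vanishes unless $x_l\vee y_l>\eps$ for every $l$, and this set has mass $O(n^{-j})$. The size restrictions can now be dropped by Lemma~\ref{lem:isolated}, and [B4] gives \eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hairy}]
Work on the event in Lemma~\ref{lem:isolated}. Let $v_i$ be big, and let its subtree have $r\le\eps_nn$ vertices. On $[i/n,(i+r)/n]$, the continuous function $R_n(n\cdot)-\check R_n$ has range exactly $[-M^-_{v_i},M^+_{v_i}]$, and it vanishes at both endpoints. Outside these intervals it is zero. The Hausdorff distance between $\Gr(R_n(n\cdot),\emptyset)$ and $\Gr(\check R_n,\Xi_n)$ is therefore at most
\[
\eps_n+\sup_{|t-t'|\le\eps_n}|\check R_n(t)-\check R_n(t')|,
\]
which tends to $0$ in probability. The map $\Gr$ is continuous, since deleting the atoms with $x\vee y\le\eps$ moves its value by at most $\eps$, and only finitely many atoms remain. The theorem follows from Proposition~\ref{prop:poisson}.
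\end{proof}

\appendix
\section{Classical results and the remaining proof}

\subsection{Classical results}

\begin{itemize}
\item[(S1)] \emph{Potter bounds} \cite[Theorem 1.5.6]{BGT}. For $z>0$, $n\psi(z/b_n)\to z^\alpha$. For $\gamma\in(1,\alpha)$ there are $c\in(0,1]$ and $C$ such that $cz^\gamma\le n\psi(z/b_n)\le Cz^3$ whenever $1\le z\le b_n$.

\item[(S2)] \emph{Stable and local limit theorems} (see \cite[Theorem 4.2.1]{IL} for the latter). The process $X_{\fl{n\cdot}}/b_n$ converges to the stable L\'evy process $\mathbf X$ with $\E e^{-\lambda\mathbf X_1}=e^{\lambda^\alpha}$. The density $g$ of $\mathbf X_1$ is bounded, uniformly continuous and positive, and $\sup_{z\in\mathbb Z}|b_n\P\{X_n=z\}-g(z/b_n)|\to0$.

\item[(S3)] \emph{Cycle lemma and Kemperman's formula} \cite[Chapter 6]{Pit}. Exactly one of the $n$ cyclic shifts of the bridge is the word of a tree, and it is distributed as the word of $\bT_n$. The probability that $f$ independent copies of $\rT$ have $n$ vertices in total is $\frac fn\P\{X_n=-f\}$. In particular, $\P\{|\rT|=n\}\sim g(0)/(nb_n)$.

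\item[(S4)] \emph{Slack's estimate} \cite{Sla}. The function $q(k)=\P\{\hgt(\rT)\ge k\}$ satisfies $\psi(q(k))/q(k)\sim1/((\alpha-1)k)$. So $q$ is regularly varying, and $b_nq(\fl{th_n})\to((\alpha-1)t)^{-1/(\alpha-1)}$ for $t>0$. By Potter's bounds there are $C,D$ with $b_nq(k-1)\le C(h_n/k)^D$ for $1\le k\le h_n$.

\item[(S5)] \emph{Duquesne's theorem} \cite[Theorem 3.1]{Duq}. The pair $(H_n(n\cdot),\widetilde H_n(2n\cdot))/h_n$ converges in distribution to $(\bh,\bh)$ for the uniform topology, and $\|W_n\|_\infty/b_n$ is tight. The process $\bh$ is continuous, and positive on $(0,1)$.

\item[(S6)] \emph{Triangular arrays} \cite[Chapter XVII]{Fel}. With $a_n=1$, condition [B1] is equivalent to
\[
h_n\big(\E e^{\ii\theta\bar Y}-1\big)\to\ii m\theta-s^2\theta^2/2\quad\text{for all }\theta\in\R.
\]
It is also equivalent to the three conditions
\[
h_n\P\{|\bar Y|>x\}\to0\ \ (x>0),\qquad h_n\E[\bar Y;|\bar Y|\le1]\to m,\qquad h_n\E[\bar Y^2;|\bar Y|\le1]\to s^2.
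\]
\end{itemize}

\subsection{Proof of Proposition~\ref{prop:example}}

Let $p=1/h_n$ and $x_n=1/\log\log n$. We have $\E S_{\fl{h_n}}\le x_n$ and $n\P\{M>x\}\le b_n\one_{\{x<x_n\}}$. These bounds give all the assertions except the last.

Let $Q_j$ be the probability that some lineage of $\bT$ contains at least $j$ non-zero displacements, so that $Q_0=1$. Put $w=(1-p)Q_{j+1}+pQ_j$. Decomposing at the root gives $Q_{j+1}=1-\E(1-w)^\xi=w-\psi(w)$. Hence
\[
\psi(w)=p(Q_j-Q_{j+1}),\qquad Q_{j+1}\ge(1-\mu_0)w.
\]
Let $z_j=b_nQ_j$. If $Q_{j+1}\le Q_j/2$, then (S1) gives $z_j/2\le n\psi(w)\le C(1\vee z_{j+1})^3$. Otherwise $z_j<2z_{j+1}$. So in all cases $z_j\le C(1\vee z_{j+1})^3$, with a constant $C\ge1$. The numbers $y_j=\sqrt C\,(1\vee z_j)$ then satisfy $y_j\le y_{j+1}^3$ and $y_0\ge b_n$, and therefore $y_j\ge b_n^{3^{-j}}$.

Take $j=\fl{\frac12\log\log n}$. Then $3^j=o(\log n)$, so $b_nQ_j\to\infty$. By (S2), the number of complete trees in $\zeta_1\cdots\zeta_{\fl{n/2}}$, divided by $b_n$, converges in distribution to a positive random variable. With probability tending to $1$, one of these trees thus has a lineage with $j$ non-zero displacements. Since the density \eqref{eq:density} is bounded, the same holds for the first half of the bridge. A cyclic factor of the bridge that is the word of a tree is the word of the subtree of $\bT_n$ rooted at its first letter. All displacements are non-negative, so $\|R_n\|_\infty\ge jx_n\ge1/3$ with probability tending to $1$. \qed

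\end{document}
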